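\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb, bbm, enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{crlr}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\bv}{\mathbf v}
\newcommand{\bxi}{\boldsymbol\xi}
\newcommand{\one}{\mathbbm{1}}
\renewcommand{\hat}{\widehat}

\begin{document}
\title[Distances in Random Subsets of $\Z^d$]{A Short Proof of the Distance Theorem for Random Subsets of $\Z^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
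Let $d\geq5$ and $0<\gamma<d-2$, and keep each point of $[-N,N]^d\cap\Z^d$ independently with probability $p_N=N^{-\gamma}$. Giannitsi and Palsson proved that, outside an event of exponentially small probability, every relatively dense subset of the resulting set has many pairs at one of boundedly many squared distances $q^2\lambda$, whenever $p_N^{-2/(d-2)}\lesssim\lambda\lesssim N^2$. We give a short, self-contained proof of their theorem, including the counting estimate and the optimal order of the failure probability.

The main observation is that the Fourier transforms of the dilated spherical measures in the theorem have sum at least $-2$, however many dilations are used. This replaces the density increment argument. A one-step graph container argument then replaces Schacht's transference theorem.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Furstenberg, Katznelson and Weiss \cite{FKW}, the distances missed by a measurable planar set of positive upper density form a bounded set. Bourgain \cite{Bou} found a Fourier-analytic proof, in which widely separated missing distances force the set to have Fourier mass on disjoint sets of frequencies. De Oliveira Filho and Vallentin \cite{OV} later gave a short proof by linear programming, which rests on a pointwise lower bound for a sum of Fourier transforms of spheres with widely separated radii. In $\Z^d$, $d\geq5$, the analogous theorem is due to Magyar \cite{Mag}, and Lyall and Magyar \cite{LM} reproved it by a density increment. There, congruence conditions force one to pass from $\lambda$ to a dilated squared distance $q^2\lambda$.

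Many density theorems remain true inside a sparse random set. Kohayakawa, {\L}uczak and R\"odl \cite{KLR} showed this for Roth's theorem, and general transference theorems were proved by Schacht \cite{Sch} and by Conlon and Gowers \cite{CG}. For configurations of two points there is an older and more elementary tool, the graph container method of Kleitman and Winston \cite{KW} and Sapozhenko \cite{Sap}; see the survey \cite{Sam}. Gauy, H\`an and Oliveira \cite{GHO} combined it with Hoffman's eigenvalue bound to control independent sets in random induced subgraphs, and Nenadov \cite{Nen} extended it to sets that induce a small maximum degree.

Recently, Giannitsi and Palsson \cite{GP} obtained a sparse random distance theorem in $\Z^d$. Their proof, the only one we know of, starts from an exponential sum estimate quoted from \cite{Mag}. It passes through a generalized von Neumann inequality, an iterated density increment and an average over translated cubes to reach a supersaturation theorem. It then verifies the hypotheses of a quantitative form of Schacht's theorem. The purpose of this paper is to give a direct proof. We need only a qualitative form of Magyar's estimate, which we prove, and none of the later steps. The only results we quote are Dirichlet's approximation theorem and Jacobi's four-square theorem.

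\subsection{The Main Results}

We keep the notation of \cite{GP}. Thus $Q_N=[-N,N]^d\cap\Z^d$, $S_\lambda=\{\bv\in\Z^d:|\bv|^2=\lambda\}$, $D^2(B)=\{|\bx-\by|^2:\bx,\by\in B\}$, and
\[
A_\lambda^{(q)}f(\bx)=\frac1{|S_\lambda|}\sum_{\bv\in S_\lambda}f(\bx+q\bv).
\]
The following is the main theorem of that paper.

\begin{mainthm}[Giannitsi--Palsson]\label{thm:main}
Given $d\geq5$ and $0<\delta<1$, one can find integers $s>r\geq2$ and $J\geq0$ and constants $c_0,c_1,c_2,\mathfrak c>0$ for which the following is true. Fix $0<\gamma<d-2$, and form $\Omega_N$ by keeping the points of $Q_N$ independently with probability $p_N=N^{-\gamma}$. Consider the event that
\begin{equation}\label{eq:count}
\frac1{|Q_N|}\sum_{\bx\in\Z^d}\one_B(\bx)\sum_{j=0}^JA^{(r^j)}_{s^{2(J-j)}\lambda}\one_B(\bx)\geq c_0p_N^2
\end{equation}
holds for all $B\subseteq\Omega_N$ with $|B|\geq\delta|\Omega_N|$ and all integers $\lambda$ with
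\begin{equation}\label{eq:range}
c_1p_N^{-2/(d-2)}\leq\lambda\leq c_2N^2.
\end{equation}
Once $N$ is large enough, the probability $\rho_N$ that this event fails satisfies
\[
\exp\big(-2\cdot3^dN^{d-\gamma}\big)\leq\rho_N\leq\exp\big(-\mathfrak cN^{d-\gamma}\big).
\]
In particular, $|\log\rho_N|\simeq_{d,\delta}N^{d-\gamma}$.
\end{mainthm}

Our proof gives the values $J=\lceil84\cdot2^d/\delta\rceil$ and $\mathfrak c=\delta$.

\begin{crlr}\label{cor:dist}
Let $\mathcal Q=\{r^js^{J-j}:0\leq j\leq J\}$. On the event of Theorem \ref{thm:main}, for each such $B$ and $\lambda$ there is a $q\in\mathcal Q$ with $q^2\lambda\in D^2(B)$.
\end{crlr}

The results of \cite{GP} on the size of $D^2(B)$ and on the patterns it contains are deduced there from this corollary. A deletion argument in the same paper shows that the lower endpoint of \eqref{eq:range} has the right order. We do not repeat these arguments.

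\subsection{Proof Outline}

The sum of averages in \eqref{eq:count} is convolution with a measure $\nu$ of mass $J+1$. We regard $\nu$ as a weighted graph on $Q_N$. As in \cite{GHO}, we first bound its least eigenvalue and then use containers.

\emph{The spectral argument.}
At any given frequency, if one of the $J+1$ terms of $\hat\nu$ is below $-1/J$, then all later terms are nonnegative. Hence $\hat\nu\geq-2$ (Proposition \ref{prop:minus-two}). By Plancherel's identity, a subset of $Q_N$ that induces small degrees then has density $O_d(1/J)$ (Lemma \ref{lm:hoffman}).

\emph{Passing to the random set.}
In any graph, if all sets that induce small degrees are small, then the same is true inside a random set of vertices, with degrees and sizes rescaled (Lemma \ref{lm:transfer}). The proof consists of one extremal choice and a union bound.

\emph{Completion.}
It follows that at least half of the points of $B$ have many neighbors in $B$. Summing over these points gives \eqref{eq:count}.

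\section{Preliminaries}

\subsection{Notation}

The symbols $\lesssim$ and $\simeq$ denote inequality and equality up to positive constant factors, which may depend on any subscripts. We put $e(t)=\exp(2\pi it)$ and $\hat f(\bxi)=\sum_{\bx}f(\bx)e(\bx\cdot\bxi)$. For a real number or vector, $\|\cdot\|$ is the Euclidean distance to the nearest integer point. Thus $\|k\bxi\|\leq k\|\bxi\|$ for $k\in\N$, and $\|\bv\cdot\bxi\|\leq|\bv|\,\|\bxi\|$ for $\bv\in\Z^d$. Since $S_\lambda=-S_\lambda$, the measure $\sigma_\lambda=|S_\lambda|^{-1}\one_{S_\lambda}$ satisfies
\begin{equation}\label{eq:cos}
\hat\sigma_\lambda(\bxi)=\frac1{|S_\lambda|}\sum_{\bv\in S_\lambda}\cos(2\pi\bv\cdot\bxi)\in[-1,1].
\end{equation}

\subsection{Auxiliary Results}

We use two facts from elementary number theory \cite{HW}. By Dirichlet's theorem, for all real $t$ and $L\geq1$ there is an integer $1\leq q\leq L$ with $\|qt\|\leq1/L$. By Jacobi's theorem, an odd $m\in\N$ has $8\sum_{k\mid m}k\geq8m$ representations as a sum of four squares of integers. We also use the usual Chernoff bounds for a binomial random variable $X$,
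\begin{equation}\label{eq:chernoff}
\mathbb P(X\geq u)\leq\exp(2\mathbb EX-u),\qquad
\mathbb P\big(X\leq\tfrac12\mathbb EX\big)\leq\exp\big(-\tfrac18\mathbb EX\big).
\end{equation}
They follow from Markov's inequality and $\mathbb E\exp(\pm X)\leq\exp((e^{\pm1}-1)\mathbb EX)$.

The rest of this section proves the standard facts about discrete spheres that we need. Fix a smooth $\phi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. For a real number $L\geq1$, put
\[
g(t,x)=\sum_{m\in\Z}\phi(m/L)\,e(tm^2+xm),\qquad
H(t)=\min_{q\in\N}\max\{q,\,L^2\|qt\|\},
\]
and let $q(t)$ be a value of $q$ that attains the minimum. Dirichlet's theorem gives
\[
1\leq q(t)\leq H(t)\leq L.
\]
Part (i) below is a smoothed form of a bound of Hardy and Littlewood \cite{HL}. Proving such bounds by counting lattice points is also a known method; see, for example, \cite{Got}.

\begin{lemma}\label{lm:weyl}
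Uniformly in $L\geq1$ and $t,x\in\R$,
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $|g(t,x)|\lesssim L\,H(t)^{-1/2}$,
\item $\|q(t)x\|\,|g(t,x)|\lesssim H(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $w$ is finitely supported and $q\in\N$, then shifting the variable of summation and using $|e(-q\theta)-1|\geq\|q\theta\|$ gives
\begin{equation}\label{eq:shift}
\|q\theta\|\,\Big|\sum_mw(m)e(\theta m)\Big|\leq\Big|\sum_m\big(w(m+q)-w(m)\big)e(\theta m)\Big|.
\end{equation}

(i) The function $w_h(m)=\phi(m/L)\phi((m+h)/L)$ is supported in $[-2L,2L]$, is bounded by $1$, and has second differences $O(L^{-2})$. Applying \eqref{eq:shift} twice with $q=1$, we get $|\sum_mw_h(m)e(\theta m)|\lesssim\min\{L,L^{-1}\|\theta\|^{-2}\}$. Expanding the square therefore gives
\[
|g(t,x)|^2\leq\sum_{|h|\leq4L}\Big|\sum_mw_h(m)e(2htm)\Big|
\lesssim\sum_{|h|\leq4L}\frac{L}{(1+L\|2ht\|)^2}
\leq\sum_{\substack{(a,z)\in\Lambda\\|a|\leq8L}}\frac{L}{(1+|z|/L)^2},
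\]
where $\Lambda$ is the planar lattice $\{(a,L^2(at-b)):a,b\in\Z\}$.

Every nonzero vector of $\Lambda$ has length at least $H(t)$. For $a\neq0$ this follows from the definition of $H$, and for $a=0$ from $L^2\geq H(t)$. Since $\Lambda$ has covolume $L^2$, any three of its points that are not collinear span a triangle of area at least $L^2/2$. The points of $\Lambda$ in a square of side $L/2$ are therefore collinear, and their number is at most $1+L/H(t)\leq2L/H(t)$. Tile the strip $|a|\leq8L$ by rows of $32$ such squares, indexed by $k\in\Z$. We obtain
\[
|g(t,x)|^2\lesssim\frac{L}{H(t)}\sum_{k\in\Z}\frac{L}{(1+|k|)^2}\lesssim\frac{L^2}{H(t)}.
\]

(ii) Let $q=q(t)$ and $w(m)=\phi(m/L)e(tm^2)$. Since $q\leq L$, the difference $w(m+q)-w(m)$ vanishes for $|m|>3L$. For $|m|\leq3L$, the identity $t(m+q)^2-tm^2=(2m+q)qt$ gives
\[
|w(m+q)-w(m)|\lesssim q/L+L\|qt\|\lesssim H(t)/L.
\]
Now apply \eqref{eq:shift} with $\theta=x$.
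\end{proof}

The first assertion of the next lemma is classical. The second is a qualitative form of Magyar's estimate \cite{Mag}.

\begin{lemma}\label{lm:sphere}
Let $d\geq5$. Then $|S_\lambda|\simeq_d\lambda^{(d-2)/2}$ for all $\lambda\in\N$. Moreover, for each $\eta>0$ there are integers $r\geq2$ and $K\geq1$, depending only on $d$ and $\eta$, such that for all $\lambda\in\N$ and $\bxi\in\R^d$,
\[
|\hat\sigma_\lambda(\bxi)|>\eta\quad\Longrightarrow\quad\|r\bxi\|\leq K/\sqrt\lambda.
\]
\end{lemma}

\begin{proof}
Let $L=\sqrt\lambda$. Consider the $\by\in\Z^{d-4}$ for which $|\by|^2\leq\lambda/2$ and $\lambda-|\by|^2$ is odd. The second condition only prescribes the parity of $\sum_iy_i$, and either the origin or a unit vector satisfies both conditions. So there are $\gtrsim_dL^{d-4}$ such $\by$. By Jacobi's theorem, each extends to at least $4\lambda$ points of $S_\lambda$. Hence $|S_\lambda|\gtrsim_dL^{d-2}$.

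All coordinates of points of $S_\lambda$ lie in $[-L,L]$, so orthogonality gives
\begin{equation}\label{eq:circle}
|S_\lambda|\,\hat\sigma_\lambda(\bxi)=\int_0^1e(-\lambda t)\prod_{i=1}^dg(t,\xi_i)\,dt.
\end{equation}
If $H(t)\leq u$, then $\|qt\|\leq u/L^2$ for some $q\leq u$. The set of such $t\in[0,1]$ thus has measure at most $2u^2/L^2$. Let $R\in\N$. By Lemma \ref{lm:weyl}(i), applied on each set $\{2^kR\leq H<2^{k+1}R\}$, the $t$ with $H(t)\geq R$ contribute
\[
\lesssim_d\sum_{k\geq0}\frac{(2^kR)^2}{L^2}\cdot\frac{L^d}{(2^kR)^{d/2}}\lesssim L^{d-2}R^{-1/2}
\]
to \eqref{eq:circle}, because $d\geq5$. Taking $R=1$ and $\bxi=\mathbf 0$ proves $|S_\lambda|\lesssim_dL^{d-2}$.

Now let $R\geq2$ and $r=R!$. We may assume $\|r\bxi\|\neq0$. If $H(t)<R$, then $q(t)$ divides $r$, and Lemma \ref{lm:weyl}(ii) gives $\|r\xi_i\|\,|g(t,\xi_i)|\lesssim rR$. Use this for the $i$ that maximizes $\|r\xi_i\|$, and bound the other factors by $O(L)$. The integrand in \eqref{eq:circle} is then $\lesssim_drRL^{d-1}/\|r\bxi\|$ on the set $\{H<R\}$, which has measure at most $2R^2/L^2$. Dividing by $|S_\lambda|$, we find
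\[
|\hat\sigma_\lambda(\bxi)|\leq C_d\bigg(\frac1{\sqrt R}+\frac{rR^3}{L\,\|r\bxi\|}\bigg).
\]
It remains to choose $R$ with $C_d/\sqrt R\leq\eta/2$, and $K=\lceil2C_drR^3/\eta\rceil$.
\end{proof}

\section{A Spectral Argument}

\subsection{Multiple Scales}

A single sphere admits no useful lower bound on its Fourier transform, since $\hat\sigma_\lambda(\frac12,\dots,\frac12)=-1$ for odd $\lambda$. For the family of dilated spheres introduced in \cite{GP}, however, no two members can be noticeably negative at the same frequency. The following proposition is an arithmetic counterpart of the argument in \cite[Section 5]{OV}.

\begin{prop}\label{prop:minus-two}
For all $d\geq5$ and $J\in\N$ there are integers $s>r\geq2$ such that, for all $\lambda\in\N$ and $\bxi\in\R^d$,
\[
\sum_{j=0}^J\hat\sigma_{\lambda_j}(r^j\bxi)\geq-2,\qquad\text{where }\lambda_j=s^{2(J-j)}\lambda.
\]
\end{prop}

\begin{proof}
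Take $r$ and $K$ from Lemma \ref{lm:sphere} with $\eta=1/J$, and let $s=4Kr$. Suppose that the $j$th term is less than $-1/J$. Then $\|r^{j+1}\bxi\|\leq K/\sqrt{\lambda_j}$. For $j<k\leq J$ and every $\bv\in S_{\lambda_k}$, it follows that
\[
\|\bv\cdot r^k\bxi\|\leq\sqrt{\lambda_k}\;r^{k-j-1}\frac K{\sqrt{\lambda_j}}\leq K\Big(\frac rs\Big)^{k-j}\leq\frac14.
\]
By \eqref{eq:cos}, the $k$th term is nonnegative. Hence at most one term is less than $-1/J$. The smallest term is at least $-1$, and each of the other $J$ terms is at least $-1/J$.
\end{proof}

\subsection{From the Spectrum to Density}

The next lemma is Hoffman's eigenvalue bound \cite{Hof}, in the form that tolerates a few edges (compare \cite[Lemma 2.2]{GHO}), adapted to the cube.

\begin{lemma}\label{lm:hoffman}
Let $\nu:\Z^d\to[0,\infty)$ be even and supported in $Q_N$, with $\hat\nu\geq-2$ everywhere. If $U\subseteq Q_N$ and $\nu*\one_U\leq1$ on $U$, then $\hat\nu(\mathbf 0)\,|U|\leq3\cdot2^d|Q_N|$.
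\end{lemma}

\begin{proof}
Let $M=4N+2$, so that $M^d=2^d|Q_N|$. For $\bx,\by,\bv\in Q_N$, the congruence $\bx\equiv\by+\bv\pmod M$ implies $\bx=\by+\bv$. We may therefore apply Plancherel's identity on $(\Z/M\Z)^d$. With $\bxi$ running over $\{0,\frac1M,\dots,\frac{M-1}M\}^d$, it gives
\[
3|U|\geq\sum_{\bx\in U}\big(\nu*\one_U(\bx)+2\big)
=\frac1{M^d}\sum_{\bxi}\big(\hat\nu(\bxi)+2\big)\big|\hat{\one_U}(\bxi)\big|^2
\geq\frac{\hat\nu(\mathbf 0)\,|U|^2}{M^d}.
\]
In the last step all terms are nonnegative, and we kept only $\bxi=\mathbf 0$.
\end{proof}

\section{Sparse Relative Counting Input}

Call a set $U$ of vertices of a graph \emph{$\Delta$-independent} if every vertex of $U$ has at most $\Delta$ neighbors in $U$. The sets $C(T)$ below are Sapozhenko's containers for independent sets \cite{Sap}. We use the fact that they also capture most of any set that induces small degrees. A related container lemma for such sets, under the same kind of hypothesis, is \cite[Lemma 2.1]{Nen}. The union bound at the end is the standard one in this subject.

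\begin{lemma}\label{lm:transfer}
Let $0<\alpha<1$, $0<p\leq1$ and $\Delta\geq1/(\alpha^2p)$. Let $G$ be a simple graph on a set $V$ of $n$ vertices in which every $\Delta$-independent set has size at most $\alpha n$. Let $\Omega$ contain each vertex independently with probability $p$. Then, with probability at least $1-\exp(-\alpha pn)$, every $\alpha p\Delta$-independent subset of $\Omega$ has size less than $7\alpha pn$.
\end{lemma}

\begin{proof}
Put $\mu=\alpha pn$, so that $n/\Delta\leq\alpha\mu$. For $T\subseteq V$, let $\Gamma(T)$ be the set of vertices with a neighbor in $T$, and let
\[
C(T)=\big\{x\in V\setminus(T\cup\Gamma(T)):\ x\text{ has at most $\Delta$ neighbors outside }\Gamma(T)\big\}.
\]
This set is disjoint from $\Gamma(T)$, so it is $\Delta$-independent. Hence $|C(T)|\leq\alpha n$.

Suppose that $I\subseteq\Omega$ is $\alpha p\Delta$-independent and $|I|\geq7\mu$. Choose $T\subseteq I$ to maximize
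\[
|\Gamma(T)|-\Delta|T|.
\]
Comparing $T$ with $\varnothing$ gives $|T|\leq n/\Delta\leq\alpha\mu$. Comparing $T$ with $T\cup\{x\}$ shows that each $x\in I\setminus T$ has at most $\Delta$ neighbors outside $\Gamma(T)$. Thus $I\subseteq T\cup\Gamma(T)\cup C(T)$. Every vertex of $T$ has at most $\alpha p\Delta$ neighbors in $I$, so $|I\cap\Gamma(T)|\leq\alpha p\Delta|T|\leq\mu$. At most $2\mu$ points of $I$ therefore lie outside $C(T)$, and we have found a set $T$ with
\begin{equation}\label{eq:witness}
|T|\leq\alpha\mu,\qquad T\subseteq\Omega,\qquad|\Omega\cap C(T)|\geq5\mu.
\end{equation}

For a fixed $T$, the last two events in \eqref{eq:witness} are independent, because $T\cap C(T)=\varnothing$. The variable $|\Omega\cap C(T)|$ has mean at most $\mu$, so by \eqref{eq:chernoff} the last event has probability at most $e^{-3\mu}$. The probability that some $T$ satisfies \eqref{eq:witness} is thus at most
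\[
e^{-3\mu}\sum_{|T|\leq\alpha\mu}p^{|T|}
\leq e^{-3\mu}\alpha^{-\alpha\mu}\sum_{T\subseteq V}(\alpha p)^{|T|}
=e^{-3\mu}\alpha^{-\alpha\mu}(1+\alpha p)^n\leq e^{-\mu},
\]
since $\alpha^{-\alpha}\leq e$ and $(1+\alpha p)^n\leq e^\mu$.
\end{proof}

\section{Proof of the Main Results}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $p=p_N$ and $n=|Q_N|$. Let $\alpha=\delta/28$ and $J=\lceil3\cdot2^d/\alpha\rceil$, take $r$ and $s$ from Proposition \ref{prop:minus-two}, and put $c_2=s^{-2J}$. For an integer $1\leq\lambda\leq c_2N^2$, let $\lambda_j=s^{2(J-j)}\lambda$ and define
\[
\nu=\sum_{j=0}^J\frac1{|S_{\lambda_j}|}\one_{r^jS_{\lambda_j}},\qquad\Delta=\frac1{\max\nu}.
\]
Then $\nu$ is even, $\hat\nu(\mathbf 0)=J+1$, and $\hat\nu\geq-2$ by Proposition \ref{prop:minus-two}. The left side of \eqref{eq:count} equals $n^{-1}\sum_{\bx\in B}\nu*\one_B(\bx)$.

The sets $r^jS_{\lambda_j}$ lie on spheres of distinct radii $r^js^{J-j}\sqrt\lambda\leq N$. So $\nu$ is supported in $Q_N\setminus\{\mathbf 0\}$, and its nonzero values are the numbers $1/|S_{\lambda_j}|$. By Lemma \ref{lm:sphere}, $|S_{\lambda_j}|\simeq_{d,\delta}\lambda^{(d-2)/2}$ for every $j$. Hence there is a constant $\kappa=\kappa(d,\delta)>0$ such that
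\begin{equation}\label{eq:flat}
\Delta\geq\kappa\lambda^{(d-2)/2},\qquad\text{and}\qquad\nu\geq\kappa/\Delta\ \text{ on the support of }\nu.
\end{equation}
Put $c_1=(\kappa\alpha^2)^{-2/(d-2)}$, so that $\Delta\geq1/(\alpha^2p)$ for all $\lambda$ in the range \eqref{eq:range}.

Let $G_\lambda$ be the graph on $Q_N$ that joins $\bx$ and $\by$ when $\nu(\bx-\by)>0$. If $U$ is $\Delta$-independent in $G_\lambda$, then $\nu*\one_U\leq1$ on $U$, and Lemma \ref{lm:hoffman} gives $|U|\leq3\cdot2^dn/(J+1)\leq\alpha n$. Thus Lemma \ref{lm:transfer} applies to $G_\lambda$ for each of the at most $N^2$ integers $\lambda$ in \eqref{eq:range}. Let $\mathcal E$ be the event that its conclusion holds for all these $\lambda$ and that $|\Omega_N|\geq pn/2$. Since $n\geq32N^d$, we have $\alpha pn\geq\frac87\delta N^{d-\gamma}$. By \eqref{eq:chernoff} and the union bound, for large $N$,
\[
1-\mathbb P(\mathcal E)\leq N^2\exp(-\alpha pn)+\exp(-pn/8)\leq2N^2\exp(-\alpha pn)\leq\exp\big(-\delta N^{d-\gamma}\big).
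\]

Assume that $\mathcal E$ occurs, let $\lambda$ satisfy \eqref{eq:range}, and let $B\subseteq\Omega_N$ have $|B|\geq\delta|\Omega_N|$. Then $|B|\geq14\alpha pn$. The points of $B$ with at most $\alpha p\Delta$ neighbors in $B$ form an $\alpha p\Delta$-independent set, so there are fewer than $7\alpha pn$ of them. By \eqref{eq:flat}, every other point $\bx\in B$ has $\nu*\one_B(\bx)\geq\kappa\alpha p$. Therefore
\[
\frac1n\sum_{\bx\in B}\nu*\one_B(\bx)\geq7\alpha p\cdot\kappa\alpha p.
\]
This is \eqref{eq:count} with $c_0=7\kappa\alpha^2$, and the upper bound on $\rho_N$ follows with $\mathfrak c=\delta$.

For the lower bound we argue as in \cite{GP}. For large $N$ we have $p\leq1/2$, and the range \eqref{eq:range} contains an integer because $\gamma<d-2$. If $\Omega_N$ is empty, then $B=\varnothing$ violates \eqref{eq:count}. Hence $\rho_N\geq(1-p)^n\geq\exp(-2pn)\geq\exp(-2\cdot3^dN^{d-\gamma})$.
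\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dist}]
The left side of \eqref{eq:count} is positive, so two points of $B$ differ by an element of $r^jS_{\lambda_j}$ for some $j$. Their squared distance is $(r^js^{J-j})^2\lambda$.
\end{proof}

\begin{rmk}
Exponential sum estimates were needed only because Theorem \ref{thm:main} prescribes the dilations $r^js^{J-j}$. If any finite set of dilations is acceptable, one can use the Fej\'er kernel instead, as in the theory of van der Corput sets \cite{KMF}. The measure
\[
\nu=\frac4{|S_\lambda|}\sum_{q=1}^J\Big(1-\frac q{J+1}\Big)\one_{qS_\lambda}
\]
has $\hat\nu(\mathbf 0)=2J\geq J+1$ and
\[
\hat\nu(\bxi)+2=\frac2{(J+1)|S_\lambda|}\sum_{\bv\in S_\lambda}\Big|\sum_{k=0}^Je(k\bv\cdot\bxi)\Big|^2\geq0.
\]
It also satisfies \eqref{eq:flat}, by the lower bound on $|S_\lambda|$ that came from Jacobi's theorem. With $c_2=J^{-2}$, the proof above then gives Theorem \ref{thm:main} for the operator $\sum_{q=1}^JA_\lambda^{(q)}$, and Corollary \ref{cor:dist} for $\mathcal Q=\{1,\dots,J\}$.
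\end{rmk}

\medskip
\textbf{AI Disclosure}: This paper, including its proofs, was written by an AI system.

\end{document}
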